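\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\N}{\mathbb N}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\divg}{\operatorname{div}}\newcommand{\Op}{\operatorname{Op}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\nr}[1]{\left\Vert #1\right\Vert}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\Ec}{\mathcal E}\newcommand{\Fc}{\mathcal F}\newcommand{\Kc}{\mathcal K}
\newcommand{\Nc}{\mathcal N}\newcommand{\Oc}{\mathcal O}\newcommand{\Mc}{\mathcal M}
\newcommand{\Ic}{\mathcal I}\newcommand{\Hs}{\mathscr H}
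\newcommand{\e}{\varepsilon}
\newcommand{\uh}{u_{\mathrm{heat}}}
\newcommand{\stepp}{\smallskip\noindent$\bullet$\quad}

\begin{document}

\title{Local energy decay for the wave equation with long-range damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove uniform local energy decay for the damped wave equation on an asymptotically Euclidean space of dimension $d\ge3$, when the absorption index is an arbitrary non-negative symbol of order $-\alpha$, with $0\le\alpha\le1$. The damping need not decay at infinity, and no lower bound is imposed there. If it controls the bounded geodesics, the local energy norm is $O(t^{-(d+1-\alpha)/(2-\alpha)})$, with an additional logarithm when $\alpha=1$. For $\alpha<1$ this rate is optimal, and the wave is locally asymptotic to a solution of a possibly degenerate heat equation. The main tool is a positive commutator argument which allows a large dissipative part with an arbitrary zero set.
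\end{abstract}

\maketitle

\section{Introduction and statements of the results}

Let $d\ge3$. This paper is about the large time behavior, in a bounded region, of the solution of
\begin{equation}\label{wave}
\begin{cases}
\partial_t^2u+Pu+a(x)\partial_tu=0&\text{on }\R_+\times\R^d,\\
(u,\partial_tu)|_{t=0}=(u_0,u_1).
\end{cases}
\end{equation}
Here $P$ is a long-range perturbation of $-\Delta$, and the absorption index $a$ is non-negative.

Two regimes are well understood. In the first one the damping is of short range, $a=O(|x|^{-1-\rho})$ with $\rho>0$, and the energy leaves bounded sets mainly by propagating to infinity. For $a=0$ we refer to \cite{Bou11,BH12}, and to \cite{BB21} for sharp estimates. Compactly supported dampings in exterior domains are studied in \cite{AK02}. For a short-range damping which controls the bounded geodesics, Bouclet and Royer \cite{BR14} obtained the rate $t^{-d+\e}$. Royer \cite{Roy18} then proved it in weighted energy spaces, without loss of derivatives. Sharper results for dampings which are small at infinity are due to Fahs and Royer \cite{FR}, and integrated estimates can be found in \cite{Kof22}.

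In the second regime the damping is effective at infinity: it is bounded below there, pointwise or on average. The energy is then mainly dissipated, and low frequencies obey a heat equation. See \cite{Mat76} for constant damping, \cite{TY09,Wak14,SW16} for $a\simeq|x|^{-\alpha}$ with $\alpha<1$, \cite{ITY13} for the critical case $a\simeq|x|^{-1}$, \cite{JR18} for periodic media and \cite{AGRS26} for unbounded dampings. Abstract theories of this diffusion phenomenon, with non-commuting and degenerate dampings, are developed in \cite{Nis16,KLT26}.

Many simple dampings belong to neither regime, for instance one which is of size $1$ in a cone and vanishes in another cone. The question of the sharpness of the short-range assumption is raised in the introduction of \cite{BR14}. To our knowledge, no rate of local energy decay was known for a general long-range damping without a lower bound. We show that both assumptions can be dropped, and we determine the rate.

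\medskip

The operators $P$ are those of \cite{Roy18}. We write
\[
P=w^{-1}L,\qquad L=-\divg G(x)\nabla,
\]
where either $w=1$, or $w=(\det g)^{1/2}$ and $G=wg^{-1}$ for a Riemannian metric $g$ (so that $P=-\Delta_g$). The matrix $G$ is smooth, real symmetric and positive definite. For some $\rho>0$ and all $\nu\in\N^d$,
\begin{equation}\label{metric}
|\partial^\nu(G-I_d)|+|\partial^\nu(w-1)|\le C_\nu\jp x^{-\rho-|\nu|}.
\end{equation}
The absorption index is smooth and satisfies, for some $\alpha\in[0,1]$,
\begin{equation}\label{symbol}
a\ge0,\qquad|\partial^\nu a(x)|\le C_\nu\jp x^{-\alpha-|\nu|}.
\end{equation}
Finally we assume the geometric control condition for the Hamiltonian flow of the principal symbol of $P$:
\begin{equation}\label{gcc}
\text{every bounded geodesic meets }\{a>0\}.
\end{equation}
It is empty for a non-trapping metric. Assumptions \eqref{metric}--\eqref{gcc} are in force in the whole paper. We denote by $B_r$ the ball of radius $r$ centered at $0$, and we set
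\[
b=wa,\qquad\kappa=\frac{d-\alpha}{2-\alpha},\qquad\Ic=\nr{u_0}_{H^1}+\nr{u_1}_{L^2}.
\]

\begin{theorem}[Local energy decay]\label{th-decay}
Let $r>0$. There exists $C\ge0$ such that for $(u_0,u_1)\in H^1\times L^2$ supported in $B_r$ and $t\ge2$ we have
\[
\nr{u(t)}_{L^2(B_r)}+t\nr{\partial_tu(t)}_{L^2(B_r)}\le Ct^{-\kappa}\,\Ic
\]
and
\[
\nr{\nabla u(t)}_{L^2(B_r)}\le C\,\Ic\times
\begin{cases}
t^{-\frac{d+1-\alpha}{2-\alpha}}&\text{if }\alpha<1,\\
t^{-d}\ln t&\text{if }\alpha=1.
\end{cases}
\]
\end{theorem}

Thus, for compactly supported data, the rate $t^{-d+\e}$ of \cite{BR14,Roy18} survives for every damping of order $-1$, whatever its size. Beyond this threshold the exponent decreases continuously. It reaches $(d+1)/2$ for dampings which do not decay.

For $\alpha<1$ we can identify the leading term. We endow $\dot H^1$ with the quadratic form $\ip{Lv}v$ and set $\Gamma=L^{-1}:\dot H^{-1}\to\dot H^1$. Let $\Kc\ge0$ be the self-adjoint operator on $\dot H^1$ associated with the closed form $\int b|v|^2$. We fix a radial function $\varphi\in C_0^\infty(B_{1/2})$ with $\varphi\ge0$ and $\int\varphi=1$. For $t>0$ we set
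\[
\uh(t)=\Kc^{-1}e^{-t/\Kc}\,\Gamma\varphi,
\]
where the function $k^{-1}e^{-t/k}$ is extended by $0$ at $k=0$. Then $a\partial_t\uh+P\uh=0$. This equation is parabolic where $a>0$ and elliptic where $a=0$. Let
\[
\Mc=\int_{\R^d}(u_1+au_0)\,w\,dx.
\]

\begin{theorem}[Local diffusion phenomenon]\label{th-profile}
Assume that $\alpha<1$. There exists $\gamma>0$ such that, in the setting of Theorem \ref{th-decay}, the difference $\tilde u=u-\Mc\uh$ satisfies
\[
\nr{\tilde u(t)}_{L^2(B_r)}+t\nr{\partial_t\tilde u(t)}_{L^2(B_r)}+t^{\frac1{2-\alpha}}\nr{\nabla\tilde u(t)}_{L^2(B_r)}\le Ct^{-\kappa-\gamma}\,\Ic.
\]
\end{theorem}

\begin{theorem}[Optimality]\label{th-optimal}
Assume that $\alpha<1$ and
\begin{equation}\label{mass}
\liminf_{\ell\to\infty}\ \ell^{\alpha-d}\int_{B_\ell}a\,dx>0.
\end{equation}
Let $u$ be as in Theorem \ref{th-decay}, with $r\ge1$ and $\Mc\ne0$.
\begin{enumerate}[(i)]
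\item There exists $c>0$ such that for $t$ large we have $\nr{u(t)}_{L^2(B_r)}\ge ct^{-\kappa}$ and $\nr{\partial_tu(t)}_{L^2(B_r)}\ge ct^{-\kappa-1}$.
\item If moreover $P=-\Delta$ and $\supp a\subset\{x_1\ge\jp x/2\}$, then
\[
\limsup_{t\to\infty}\ t^{\frac{d+1-\alpha}{2-\alpha}}\nr{\nabla u(t)}_{L^2(B_r)}>0.
\]
\end{enumerate}
\end{theorem}

All these assumptions hold for $a=\jp x^{-\alpha}\theta(x_1/\jp x)$, where $\theta\ge0$ is smooth, supported in $[\frac12,\infty)$, and $\theta(1)>0$. So a damping confined to an arbitrarily narrow cone is enough to impose the parabolic rate. For $\alpha=1$, the free wave in even dimension shows that the powers of $t$ in Theorem \ref{th-decay} cannot be improved. We do not decide whether the logarithm is necessary, and we do not consider data in weighted spaces.

\medskip

The proofs use the resolvent
\[
R(z)=Q(z)^{-1},\qquad Q(z)=L-izb-z^2w,\qquad\Im z>0.
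\]
We write $\ip\cdot\cdot$ for the sesquilinear pairing (linear on the left) and $(\cdot,\cdot)$ for the bilinear one, for which $R(z)$ is symmetric. For $\tau>0$ let $\nr v_{1,\tau}^2=\nr{\nabla v}_{L^2}^2+\tau^2\nr v_{L^2}^2$, and let $\nr\cdot_{-1,\tau}$ be the dual norm. The identity
\begin{equation}\label{dissip}
-\Im\big(\bar z\ip{Q(z)v}v\big)=\Im z\Big(\ip{Lv}v+|z|^2\!\int w|v|^2\Big)+|z|^2\!\int b|v|^2
\end{equation}
gives
\begin{equation}\label{apriori}
\nr{R(z)f}_{1,|z|}\lesssim\frac{|z|}{\Im z}\nr f_{-1,|z|}.
\end{equation}
For a function $f$ of $(\xi,x)\in\R\times\R^d$ and $p\in\N$ we set
\[
\tn f_p^2=\sum_{j+k\le p}\jp\tau^{-2(j+k)}\int_\R\nr{(x\cdot\nabla)^j(\tau\partial_\xi)^kf(\xi)}_{-1,\tau}^2d\xi .
\]
The core of the paper is the following estimate for the contribution of frequencies of size $\tau$.

\begin{theorem}[Frequency localized estimate]\label{th-freq}
There exists $\bar\tau\in(0,1]$ with the following property. Given $\tau_0>0$ and $K,N\in\N^*$, there exist $p\in\N$ and $C\ge0$ such that
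\[
\Big|\int_\R e^{-it\xi}\big(R(\xi+i/t)f(\xi),g(\xi)\big)\,d\xi\Big|\le C\,t\tau\,S^{-N}\,\tn f_p\tn g_p
\]
whenever $S:=t\min(1,\tau)\ge1$, $f$ and $g$ are supported in $\tau/4\le\xi\le4\tau$, and one of the following holds:
\begin{itemize}
\item[(H)] $\tau\ge\tau_0$;
\item[(L)] $\tau\le\bar\tau$, $\tau^{\alpha-1}\le(t\tau)^K$, and $f$ is supported in $|x|\le\tau^{-1/(2-\alpha)}$.
\end{itemize}
\end{theorem}

The difficulty is in case (L). After the scaling which brings the frequency to $1$, the absorption index becomes a potential $V$ of size $\tau^{\alpha-1}$. For a short-range damping it is small, and for $\alpha<1$ it is large. The dissipative Mourre method \cite{Mou81,Roy10,BR14} then produces large commutators, which are not bounded pointwise by $V$ near its zeros. This corresponds to a real effect: a strong damping reflects slow waves as an obstacle would. Theorem \ref{th-freq} says that the resulting delay is smaller than any power of $1/\tau$, in units of the period.

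We follow the scheme of the minimal velocity estimates of Hunziker, Sigal and Soffer \cite{HSS99}, and the new point is the treatment of these commutators. Where some derivative of $V$ is not very small, the wave is negligible. This uses an uncertainty principle in the spirit of Fefferman--Phong and Shen \cite{Fef83,She95}. Elsewhere the wave is locally almost free, so it cannot concentrate near a hyperplane (compare with \cite{BZ16}). We apply this fact to the zero sets of the successive derivatives of $V$, and we obtain that these derivatives are much smaller than $V$ when they are tested on the wave. In particular we need no condition such as $|\nabla a|\lesssim a^{1-\e}$, which is used in \cite{BHi07} on compact domains.

\medskip

Theorem \ref{th-freq} is proved in Section \ref{sec-prop}. In Section \ref{sec-low} we combine it with an elliptic analysis at the diffusive scale to estimate the contribution of low frequencies. Theorems \ref{th-decay} and \ref{th-profile} are deduced in Section \ref{sec-decay}, and Theorem \ref{th-optimal} in Section \ref{sec-optimal}.

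\section{Propagation estimates with a large absorption index}\label{sec-prop}

In this section we prove Theorem \ref{th-freq}. We set $T=t\tau\ge S$ and $\lambda=\tau^{\alpha-1}$. In both cases (H) and (L) we have $\lambda\lesssim T^K$. By \eqref{apriori} we can assume that $S$ is large.

\subsection{Scaling and positive commutator}

We use the variables $y=\tau x$ and $\sigma=\xi/\tau$, and we keep the notation $f,g$ for the rescaled functions. Let
\[
\hat G(y)=G(y/\tau),\quad\hat w(y)=w(y/\tau),\quad\hat L=-\divg\hat G\nabla,\quad V(y)=\tau^{-1}b(y/\tau).
\]
With $D=y\cdot\nabla$ and $M_k=|\nabla^kV|$ we have, for all $k\in\N$,
\begin{equation}\label{Vbounds}
|y|^k\big(|\nabla^k\hat G|+|\nabla^k\hat w|\big)\lesssim1,\qquad|y|^kM_k\lesssim\min\big(\lambda|y|^{-\alpha},\tau^{-1}\big).
\end{equation}
Let $\vartheta\in C^\infty(\R,[\frac18,8])$ have a compactly supported derivative and satisfy $\vartheta(\sigma)=\sigma$ on $[\frac14,4]$. We set $\zeta=\vartheta(\sigma)+i/T$ and
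\[
Q=\hat L-\zeta^2\hat w-i\zeta V.
\]
This operator maps $\Hs^1$ to $\Hs^{-1}$, where $\Hs^s=L^2(\R_\sigma,H^s(\R^d))$. We denote by $\nr\cdot_s$ the norm of $\Hs^s$, or of $H^s$ when $\sigma$ is fixed, and integrals are understood accordingly. By \eqref{dissip} and by taking the real part of $\ip{Qv}v$,
\begin{equation}\label{coercive}
\Ec(v):=\int V|v|^2+\frac1T\nr v_1^2\lesssim|\ip{Qv}v|,\qquad\nr v_1^2\lesssim|\ip{Qv}v|+\nr v_0^2.
\end{equation}
Let $\psi=Q^{-1}f$. After normalization, we have to prove that if
\begin{equation}\label{normal}
\nr{D^j\partial_\sigma^kf}_{-1}+\nr{D^j\partial_\sigma^kg}_{-1}\le(T/S)^{j+k}\qquad(j+k\le p)
\end{equation}
with $p$ large enough, then
\begin{equation}\label{goal}
|\ip\psi{e^{iT\sigma}\bar g}|\lesssim TS^{-N}.
\end{equation}
By \eqref{coercive} we already have $\nr\psi_1\lesssim T$. We call \emph{negligible} a quantity which is $O(S^{-m})$ for any given $m$, provided that $p$ is large enough.

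For a small constant $c_0>0$ we define a self-adjoint operator $A$ on $\Hs^0$ by
\[
(e^{isA}v)(\sigma,y)=e^{sd/2}v(\sigma-c_0s,e^sy),\qquad iA=D+\tfrac d2-c_0\partial_\sigma.
\]
In the time variable, $A$ is the generator of dilations minus $c_0$ times the rescaled time. The $k$-th derivative of $e^{-isA}Qe^{isA}$ at $s=0$ has the form $X_k+V_k$. Here $X_k$ comes from $\hat L-\zeta^2\hat w$ and is uniformly bounded from $\Hs^1$ to $\Hs^{-1}$, while $V_k$ is the multiplication by a function such that
\begin{equation}\label{Vk}
|V_k|\lesssim\sum_{j=0}^k|D^jV|.
\end{equation}
By \eqref{Vbounds} and the Hardy inequality, all the derivatives of $e^{-isA}Qe^{isA}$ are $O(T^K)$ from $\Hs^1$ to $\Hs^{-1}$ for $|s|\le1$. We have
\[
X_1=-\divg(2\hat G-D\hat G)\nabla+\zeta^2D\hat w-2c_0\zeta\vartheta'\hat w.
\]

We will use the following known estimate, for a compactly supported damping.

\begin{proposition}[{\cite[Proposition 3.2]{Roy18}}]\label{prop-royer}
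Let $a_0\in C_0^\infty(\R^d)$ be non-negative and satisfy \eqref{gcc}. Let $\xi_0>0$. For $\Im z>0$, $|z|\ge\xi_0$ and $|\nu|,|\nu'|\le1$ we have
\[
\big\Vert\jp x^{-3/4}\partial^\nu(P-iza_0-z^2)^{-1}\partial^{\nu'}\jp x^{-3/4}\big\Vert_{\mathcal L(L^2)}\lesssim|z|^{|\nu|+|\nu'|-1}.
\]
\end{proposition}

\begin{lemma}\label{lem-mourre}
We can choose $c_0$, $\bar\tau$ and a smooth real function $\chi(y)$, bounded together with its gradient, such that for $v\in\Hs^1$
\[
\Re\ip{X_1v}v\ge
\begin{cases}
\Re\ip{Qv}{\chi v}-C\Ec(v)&\text{in case (L)},\\
-C\tau^2\nr{Qv}_{-1}^2-C\tau\Ec(v)&\text{in case (H)}.
\end{cases}
\]
\end{lemma}

\begin{proof}
We fix $\sigma$ and set $H=\hat L-\vartheta^2\hat w$. For some $c>0$ we have $2\ip{\hat Lv}v\ge2c\nr v_1^2+\ip{Hv}v$. Since $x\cdot\nabla G$ and $x\cdot\nabla w$ go to $0$ at infinity, we can fix $c_0$ and $r_1$, independent of $\tau$, such that
\begin{equation}\label{mourre0}
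\Re\ip{X_1v}v\ge c\nr v_1^2+\ip{Hv}v-C\nr v_{H^1(B_{r_1\tau})}^2.
\end{equation}

\stepp Given $\e>0$, there is $\chi_1\in C_0^\infty(B_\e,[0,1])$ equal to $1$ on some ball $B_{\e'}$ and such that $|\nabla\chi_1|\le\e/|y|$. We have
\[
\Re\ip{Hv}{\chi_1^2v}=\ip{\hat L\chi_1v}{\chi_1v}-\int\big(\hat G\nabla\chi_1\cdot\nabla\chi_1+\vartheta^2\hat w\chi_1^2\big)|v|^2.
\]
By the Hardy inequality, $\nr v_{H^1(B_{\e'})}^2\le C\Re\ip{Hv}{\chi_1^2v}+C\e^2\nr v_1^2$. We fix $\e$ small and take $\bar\tau=\min(1,\e'/r_1)$. For $\tau\le\bar\tau$, \eqref{mourre0} gives $\Re\ip{X_1v}v\ge\Re\ip{Hv}{\chi v}$ with $\chi=1-C\chi_1^2$. It remains to observe that $|\ip{(Q-H)v}{\chi v}|\lesssim\Ec(v)$.

\stepp Assume (H). By \eqref{metric}, $|x|^2$ is uniformly convex along unit speed geodesics outside some ball, so the bounded geodesics stay in this ball. Hence \eqref{gcc} holds for some $a_0\in C_0^\infty$ with $0\le a_0\le a$. Let $V^0=\tau^{-1}(wa_0)(\cdot/\tau)\le V$. We use Proposition \ref{prop-royer} with $z\to\tau\vartheta$. After scaling, it gives for compactly supported $v$
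\[
\big\Vert\jp{y/\tau}^{-3/4}v\big\Vert_1\lesssim\tau\big\Vert\jp{y/\tau}^{3/4}(H-i\vartheta V^0)v\big\Vert_{-1}.
\]
We apply this to a general $v\in H^1$ multiplied by a cut-off at the scale $|y|\simeq r\tau$, with $r$ large. The commutator contributes $O(\tau r^{3/4}(r\tau)^{-1})\nr v_1$, so
\[
\nr v_{H^1(B_{r_1\tau})}\le Cr^{-1/4}\nr v_1+C_r\tau\big(\nr{Hv}_{-1}+\nr{Vv}_0\big).
\]
Since $V\lesssim\tau^{-1}$ and $T\ge\tau$, we have $\nr{Vv}_0^2+\nr{(Q-H)v}_0^2\lesssim\tau^{-1}\Ec(v)$. We conclude with \eqref{mourre0} and the inequality $|\ip{Hv}v|\le\frac c2\nr v_1^2+C\nr{Hv}_{-1}^2$.
\end{proof}

\subsection{Functions of the conjugate operator}

We fix the parameters of the proof. Let $n=8(K+3)$. We define $\mu$, $\mu_k$, $\Lambda_k$ ($0\le k\le n+1$) and $\delta>0$ by
\begin{equation}\label{param}
\mu_k=\mu^{4^k},\quad\mu_{n+1}=T^{-1/8},\qquad\Lambda_{k}=\Lambda_0^{20^k},\quad\Lambda_{n+1}=\mu^{-1},\qquad\Lambda_0=T^{2n\delta}.
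\end{equation}
All of $T^\delta\ll\Lambda_0\ll\dots\ll\Lambda_n\ll\mu^{-1}$ are small positive powers of $T$, with exponents which only depend on $K$.

Let $\phi$ be a real even Schwartz function whose Fourier transform is supported in $[-1,1]$ and equal to $1$ near $0$. Let $F$ be a smooth real function with $F'\in C_0^\infty(\R)$. We set
\[
F_T=F*\big(T^\delta\phi(T^\delta\,\cdot)\big),\qquad\Op(F)=F_T(A/T).
\]

\begin{lemma}\label{lem-calculus}
For such functions $F,F_1,F_2$ the following properties hold.
\begin{enumerate}[(i)]
\item $\Op(F)$ is self-adjoint on $\Hs^0$ and uniformly bounded on $\Hs^{\pm1}$. On these spaces, $\Op(F_1)\Op(F_2)=\Op(F_1F_2)+O(T^{-\infty})$.
\item For $E\subset\R^d$, the restriction of $\Op(F)v$ to $\R\times E$ only depends on the restriction of $v$ to $\R\times\{e^sy:y\in E,\ |s|\le T^{\delta-1}\}$.
\item In $\mathcal L(\Hs^1,\Hs^{-1})$ we have $[\Op(F),X_1]=O(T^{-1})$ and, for all $q\in\N^*$,
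\[
\Op(F)Q=Q\Op(F)+\sum_{k=1}^{q-1}\frac{i^k}{k!\,T^k}(X_k+V_k)\Op(F^{(k)})+O(T^{K-q}).
\]
\item If $F$ vanishes near $0$, then $\nr{\Op(F)f}_{-1}$ is negligible. If $F$ vanishes near $-c_0$, then $\nr{\Op(F)(e^{iT\sigma}\bar g)}_{-1}$ is negligible.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $F_T$ is entire. For all $q$, uniformly in $s\in\R$ and $|s'|\le1/T$,
\begin{equation}\label{strip}
F_T(s+is')=\sum_{k<q}\frac{(is')^k}{k!}F^{(k)}(s)+O(T^{-\delta q}).
\end{equation}
If $\Phi$ is bounded and holomorphic on this closed strip, then $\partial_j\Phi(A/T)=\Phi((A-i)/T)\partial_j$. Hence the norm of $\Phi(A/T)$ on $\Hs^{\pm1}$ is $O(\sup|\Phi|)$. With \eqref{strip}, this proves (i).

Next, we write $F_T'(s')=\int m(s)e^{iss'}ds$. The function $m$ is supported in $|s|\le T^\delta$ and is bounded in the Schwartz class. We have
\[
\Op(F)=F_T(0)+\int m(s)\frac{e^{isA/T}-1}{is}\,ds,
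\]
which gives (ii). For (iii) we write $e^{isA/T}Q=(e^{isA/T}Qe^{-isA/T})e^{isA/T}$ and apply the Taylor formula to the first factor, and similarly for $X_1$.

If $F$ vanishes near $0$, then by \eqref{strip} the function $F_T(s)(s+2i/S)^{-q}$ is uniformly bounded on the strip. By \eqref{normal}, $\nr{(A/T+2i/S)^qf}_{-1}\lesssim S^{-q}$. This proves the first part of (iv). The second part follows in the same way from $Ae^{iT\sigma}=e^{iT\sigma}(A-c_0T)$.
\end{proof}

Let $\Fc$ be the set of the functions $F$ as above whose support is contained in $(-\infty,-c_0/2)$. For $F\in\Fc$ we set $\psi_F=\Op(F)\psi$. Given $m$, for $q$ and $p$ large enough we have
\begin{equation}\label{eqF}
Q\psi_F=-\sum_{k=1}^{q-1}\frac{i^k}{k!\,T^k}(X_k+V_k)\psi_{F^{(k)}}+O_{\Hs^{-1}}(S^{-m}).
\end{equation}
To control the terms $V_k$ we introduce
\[
\Theta=\sum_{k=2}^nT^{-k(1-\delta)}|D^kV|,\qquad W=V+\Theta+T^{-1}(1+|y|^{-2}).
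\]
We expand the non-negative quantity $V(e^sy)$ to the order $n$ at $s=\pm T^{\delta-1}$. By \eqref{Vbounds} this gives $T^{\delta-1}|DV|\lesssim V+\Theta+T^{-3}|y|^{-\alpha}$. For $k>n$ we have $T^{-k}|D^kV|\lesssim T^{-3}|y|^{-\alpha}$. With \eqref{Vk} we get
\begin{equation}\label{VkW}
T^{-k}|V_k|\lesssim T^{-\delta}W\qquad\text{for all }k\ge1.
\end{equation}
In case (H) we have $\Theta\lesssim T^{-1}$, so $\int W|v|^2\lesssim\Ec(v)$ by the Hardy inequality. The next two paragraphs provide a substitute for this inequality in case (L).

\subsection{The opaque region}

We assume (L). Then $f$ is supported in $|y|\le r_\tau:=\lambda^{-1/(2-\alpha)}$, and $T^{-K}\le r_\tau\le1$. Let
\[
\eta(y)=\min\big(1,T^{-1/8}|y|\big).
\]
By \eqref{Vbounds} and the choice of $n$,
\begin{equation}\label{top}
\eta^{n+3}M_{n+1}\lesssim\lambda(\eta/|y|)^{n+1+\alpha}\lesssim T^{-3}.
\end{equation}
We define the \emph{opaque region} $\Oc$ as the set of $y$ such that $|y|\ge2r_\tau$ and
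\[
|y|>T^{1+\delta}\qquad\text{or}\qquad\eta(y)^{k+2}M_k(y)\ge\mu_k\ \text{ for some }k\in\{0,\dots,n\}.
\]

\begin{lemma}\label{lem-opaque}
For $F\in\Fc$ we have $\int_{\R\times\Oc}|\psi_F|^2=O(T^{-\infty})$.
\end{lemma}

\begin{proof}
\stepp Let $\Phi=\e\min(|y|,r)/T$ and $v=e^\Phi\psi$. We have
\[
|\ip{Qv}v|\le|\ip f{e^\Phi v}|+C\e T^{-1}\nr v_1^2.
\]
For $\e$ small, \eqref{coercive} gives $\nr v_1\lesssim T$ uniformly in $r$. Hence $\psi$ is $O(T^{-\infty})$ in $L^2(|y|\ge T^{1+\delta}/2)$. By Lemma \ref{lem-calculus}(i)--(ii), this settles the region $|y|>T^{1+\delta}$.

\stepp Let $y_0\in\Oc$ with $|y_0|\le T^{1+\delta}$, and write $\eta$ for $\eta(y_0)$. Let $k\le n$ be the largest index such that $\eta^{k+2}M_k(y_0)\ge\mu_k$. Let $r=\eta\mu_k^{-2}$ and $B=B(y_0,r)$. Since $r\le T^{-1/16}|y_0|$, the ball $B$ does not meet the support of $f$. By the Taylor formula and \eqref{top}, for $y\in B$,
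\[
\eta^{k+2}|\nabla^kV(y)-\nabla^kV(y_0)|\lesssim\sum_{j=k+1}^{n+1}\mu_j\,\mu_k^{-2(j-k)}\lesssim\mu_k^2.
\]
So there is a unit vector $e$ such that $|\partial_e^kV|\gtrsim\mu_k\eta^{-k-2}$ on $B$.

Recall that if $|\theta^{(k)}|\ge1$ on an interval and $k\ge1$, then the set $\{|\theta|\le s\}$ has measure at most $C_ks^{1/k}$ (see for instance \cite{CCW99}). Let $\e\in(0,1)$ and let $I\subset B$ be a segment parallel to $e$, with length in $[\e\eta,2\e\eta]$. Then $V\gtrsim\e^k\mu_k\eta^{-2}$ on at least half of $I$, and this is also true for $k=0$. By the Poincar\'e inequality,
\[
\eta^{-2}\int_I|v|^2\lesssim\e^{-k}\mu_k^{-1}\int_IV|v|^2+\e^2\int_I|\partial_ev|^2.
\]
If $v\in H_0^1(B)$, the same bound holds on the chords of $B$ which are shorter than $\e\eta$. We integrate over all the chords parallel to $e$, use \eqref{coercive} and fix $\e$ small. For every $\sigma$ we obtain
\begin{equation}\label{local}
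\int\big(|\nabla v|^2+\eta^{-2}|v|^2\big)\lesssim\mu_k^{-1}|\ip{Qv}v|,\qquad v\in H_0^1(B).
\end{equation}

\stepp Let $\chi_1\in C_0^\infty(B,[0,1])$ with $|\nabla\chi_1|\lesssim1/r$. Since $Q\psi=0$ on $B$,
\[
|\ip{Q\chi_1\psi}{\chi_1\psi}|=|\ip{[\hat L,\chi_1]\psi}{\chi_1\psi}|\lesssim\frac\eta r\int_{\supp\chi_1}\big(|\nabla\psi|^2+\eta^{-2}|\psi|^2\big).
\]
As $\eta/r=\mu_k^2$, \eqref{local} gains a factor $\mu_k\le\mu$. We iterate with any fixed number of nested cut-offs. Since $\eta\ge T^{-K-1}$, we find that $\psi$ is $O(T^{-\infty})$ in $L^2(\R\times B(y_0,r/2))$, uniformly in $y_0$.

The union of the balls $B(y_0,\eta(y_0)\mu^{-2}/4)$ is covered by $T^{O(1)}$ of the balls $B(y_0,r/2)$, so $\psi$ is $O(T^{-\infty})$ on this union. Finally, for $|s|\le T^{\delta-1}$ we have $|e^sy_0-y_0|\le2T^{2\delta}\eta(y_0)<\eta(y_0)\mu^{-2}/4$. We conclude with Lemma \ref{lem-calculus}(i)--(ii).
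\end{proof}

Let $\Omega=\{|y|\ge T^{1/8}\}\setminus\Oc$ and $\omega(y)=|y|^2/T^2$. On $\Omega$ we have $\omega\le T^{2\delta}$, and $M_k\le\mu_k$ for $k\le n$. We set
\[
\Nc(v)=\Ec(v)+\sum_{k=1}^n\Lambda_k\int_{\R\times\Omega}\omega M_k|v|^2.
\]
In case (H) we set $\Nc=\Ec$. In both cases,
\begin{equation}\label{WN}
\int W|\psi_F|^2\lesssim\Nc(\psi_F)+O(T^{-\infty}),\qquad F\in\Fc.
\end{equation}
Indeed, by the Hardy inequality it is enough to consider $\Theta$, in case (L). We use $|D^kV|\lesssim\sum_{j=1}^k|y|^jM_j$ and distinguish four regions.
\begin{itemize}
\item On $\Oc$, $\Theta$ is bounded by a power of $T$ and we apply Lemma \ref{lem-opaque}.
\item For $|y|\le2r_\tau$, \eqref{Vbounds} gives $|D^kV|\lesssim|y|^{-2}$, so $\Theta\lesssim T^{-1}|y|^{-2}$.
\item At the other points outside $\Oc$ with $|y|\le T^{1/8}$, we have $M_j\le\eta^{-j-2}$. Then $|D^kV|\lesssim T^{(k+2)/8}|y|^{-2}$, and again $\Theta\lesssim T^{-1}|y|^{-2}$.
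\item On $\Omega$ we have $\Theta\lesssim T^{3\delta-1}M_1+\Lambda_0\,\omega\sum_{j=2}^nM_j$, and $T^{3\delta}M_1\le1$.
\end{itemize}

\subsection{Non-concentration in the transparent region}

\begin{lemma}\label{lem-slab}
Let $H_0=-\divg G_0\nabla-E_0$, where the constant matrix $G_0$ varies in a compact set of positive definite matrices and $E_0$ in a bounded subset of $\R$. Let $h\ge1$ and let $\Sigma$ be the $h$-neighborhood of a hyperplane. Then for $v\in H^1(\R^d)$ we have
\[
\nr v_{L^2}\lesssim\nr v_{L^2(\R^d\setminus\Sigma)}+h^2\nr{H_0v}_{H^{-1}}.
\]
\end{lemma}

\begin{proof}
After an affine change of variables we can assume that $G_0=I_d$ and $\Sigma=\{|y_1|\le h\}$. The one-dimensional Schr\"odinger kernel has modulus $(4\pi s)^{-1/2}$, and the evolution in the other variables is unitary. Hence $\nr{1_\Sigma e^{-isH_0}1_\Sigma}\le2h(4\pi s)^{-1/2}\le\frac12$ for $s=2h^2$. For $v\in H^2$ we deduce
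\[
\nr{1_\Sigma v}\le\nr{1_\Sigma e^{-isH_0}v}+s\nr{H_0v}\le\tfrac12\nr{1_\Sigma v}+\nr{1_{\R^d\setminus\Sigma}v}+2h^2\nr{H_0v}.
\]
In general we write $v=v_1+v_2$, where $v_1$ is the part of $v$ with frequencies in a large fixed ball. Then $\nr{H_0v_1}_{L^2}+\nr{v_2}_{L^2}\lesssim\nr{H_0v}_{H^{-1}}$, and we apply the previous inequality to $v_1$.
\end{proof}

For $m\in\R$ we set $\e_m=TS^{-m}$ and consider the statement
\[
(\mathcal P_m)\qquad\qquad\Nc(\psi_F)\le C_F\,\e_m\quad\text{for all }F\in\Fc.\qquad\qquad
\]

\begin{proposition}\label{prop-gain}
Assume (L) and $(\mathcal P_m)$. Then for $F\in\Fc$ and $1\le k\le n$ we have
\[
\Lambda_k\int_{\R\times\Omega}\omega M_k|\psi_F|^2\lesssim T^{-\delta}\e_m.
\]
\end{proposition}

\begin{proof}
Let $v=\psi_F$, $h=\Lambda_k^2$ and $r=h^3\le\mu^{-1}$. Let $\Omega'$ be the set of $y\in\Omega$ such that
\begin{equation}\label{dominant}
M_k(y)>\sum_{j=k+1}^nr^{j-k+1}M_j(y)+r^{n+2-k}T^{-3}.
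\end{equation}
For $j>k$ we have $\Lambda_kr^{j-k+1}=\Lambda_k^{6(j-k)+7}\le\Lambda_j/\Lambda_0$. So on $\Omega\setminus\Omega'$,
\[
\Lambda_k\omega M_k\le\Lambda_0^{-1}\sum_{j=k+1}^n\Lambda_j\omega M_j+T^{-2},
\]
and this region contributes $O(\Lambda_0^{-1}\e_m)$. It remains to consider $\Omega'$.

\stepp Let $y_0\in\Omega'$ and $B=B(y_0,r)$. On $B$ we have $|y|\simeq|y_0|$ and, by \eqref{top}, $M_{n+1}\lesssim T^{-3}$. Since $y_0\in\Omega$ and $r\le\mu^{-1}$, the Taylor formula gives
\begin{equation}\label{smallB}
M_j\lesssim\mu\quad(0\le j\le n)\qquad\text{and}\qquad W\lesssim1\qquad\text{on }B.
\end{equation}
By \eqref{dominant} it also gives $|\nabla^kV-\nabla^kV(y_0)|\lesssim M_k(y_0)/r$ on $B$. In particular $M_k\simeq M_k(y_0)$ on $B$. Moreover, some derivative of $V$ of order $k-1$ differs on $B$ by $O(M_k(y_0))$ from an affine function whose gradient has size $M_k(y_0)$. Let $\Sigma$ be the $h$-neighborhood of the zero set of this affine function. Then
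\begin{equation}\label{offslab}
M_{k-1}\gtrsim hM_k(y_0)\qquad\text{on }B\setminus\Sigma.
\end{equation}

\stepp Let $\chi_B$ be a cut-off at the scale $r$, supported in $B$ and equal to $1$ on $B(y_0,r/2)$. For each $\sigma$ we apply Lemma \ref{lem-slab} to $\chi_Bv$, with $H_0=-\divg\hat G(y_0)\nabla-\vartheta^2\hat w(y_0)$. We have $\nr{[H_0,\chi_B]v}_{-1}\lesssim r^{-1}\nr v_{L^2(B)}$. By \eqref{Vbounds}, the coefficients of $H_0$ and of $Q+i\zeta V$ differ on $B$ by $O(r/|y_0|+1/T)$. Therefore
\begin{multline*}
\nr{\chi_Bv}_0^2\lesssim\nr v_{L^2(B\setminus\Sigma)}^2+h^{-2}\nr v_{L^2(B)}^2\\
+h^4\Big(\nr{\chi_BQv}_{-1}^2+\nr{Vv}_{L^2(B)}^2+\Big(\frac r{|y_0|}+\frac1T\Big)^2\nr v_{H^1(B)}^2\Big).
\end{multline*}
We multiply by $\omega(y_0)M_k(y_0)\le T^{2\delta}\mu$ and integrate in $\sigma$. Then we sum over the points $y_0$ of a maximal $(r/2)$-separated subset of $\Omega'$. The balls $B$ have bounded overlap, and we denote by $\mathcal U$ their union (times $\R_\sigma$). With \eqref{offslab} we get
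\begin{multline}\label{summed}
\int_{\R\times\Omega'}\omega M_k|v|^2\lesssim\int_{\mathcal U}\omega\big(h^{-1}M_{k-1}+h^{-2}M_k\big)|v|^2\\
+h^4T^{2\delta}\mu\Big(\sum_B\nr{\chi_BQv}_{-1}^2+\int_{\mathcal U}V^2|v|^2\Big)+h^4r^2T^{2\delta-2}\nr v_1^2.
\end{multline}

\stepp A point of one of the balls $B$ belongs to $\Omega$, or to $\Oc$, or satisfies $|y|\le T^{1/8}$. In the last case $\omega M_j\lesssim T^{-7/4}$. By $(\mathcal P_m)$ and Lemma \ref{lem-opaque} we deduce that
\[
\int_{\mathcal U}\omega M_j|v|^2\lesssim T^{2\delta}\e_m,\qquad0\le j\le n.
\]
Now we use \eqref{eqF}. For any $v'\in\Hs^{-1}$ we have $\sum_B\nr{\chi_Bv'}_{-1}^2\lesssim\nr{v'}_{-1}^2$, so the terms $X_j$ and the remainder contribute $O(\e_m)$ to $\sum_B\nr{\chi_BQv}_{-1}^2$. By \eqref{VkW} and \eqref{smallB} we have $V^2+T^{-2j}|V_j|^2\lesssim W$ on $\mathcal U$. So by \eqref{WN} the whole bracket in the second line of \eqref{summed} is $O(\e_m)$. Finally $\nr v_1^2\lesssim T\e_m$. Altogether,
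\[
\Lambda_k\int_{\R\times\Omega'}\omega M_k|v|^2\lesssim T^{2\delta}\big(\Lambda_k^{-1}+\Lambda_k^9\mu+\Lambda_k^{21}T^{-1}\big)\e_m.
\]
By \eqref{param}, this is $O(T^{-\delta}\e_m)$.
\end{proof}

\subsection{Proof of the frequency localized estimate}

\begin{proof}[Proof of Theorem \ref{th-freq}]
We have $\nr{\psi_F}_1\lesssim T$. In case (L), $\Nc(\psi_F)$ is thus bounded by a power of $T=S$. In case (H), $\Nc(\psi_F)\lesssim T^2/\tau\lesssim TS$. So $(\mathcal P_m)$ holds for some negative $m$. We prove that $(\mathcal P_m)$ implies $(\mathcal P_{m+\delta})$. By Proposition \ref{prop-gain} it is enough to estimate $\Ec(\psi_F)$.

\stepp Let $F\in\Fc$, and let $\chi$ be $1$ or the function of Lemma \ref{lem-mourre}. From \eqref{eqF}, \eqref{VkW}, \eqref{WN} and $(\mathcal P_m)$ we obtain
\begin{equation}\label{mainterm}
\Big|\Big\langle Q\psi_F+\frac iTX_1\psi_{F'},\chi\psi_F\Big\rangle\Big|\lesssim S^{-\delta}\e_m,\qquad|\ip{Q\psi_F}{\chi\psi_F}|\lesssim\e_m.
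\end{equation}
In case (H) the functions $V_k$ are bounded, so \eqref{eqF} also gives $\nr{Q\psi_F}_{-1}^2\lesssim T^{-1}\e_m$. In both cases, Lemma \ref{lem-mourre} yields
\begin{equation}\label{positive}
T^{-1}\Re\ip{X_1\psi_F}{\psi_F}\ge-CS^{-1}\e_m\qquad\text{for all }F\in\Fc.
\end{equation}

\stepp Assume now that $FF'=-E^2$ for some $E\in\Fc$. By Lemma \ref{lem-calculus}, the operator $\Op(F)X_1\Op(F')+\Op(E)X_1\Op(E)$ is $O(T^{-1})$ from $\Hs^1$ to $\Hs^{-1}$. We test it on $\psi_{\tilde F}$, where $\tilde F\in\Fc$ is equal to $1$ on the support of $F$. This gives
\[
\ip{X_1\psi_{F'}}{\psi_F}=-\ip{X_1\psi_E}{\psi_E}+O(\e_m).
\]
Hence, by \eqref{mainterm} and by \eqref{positive} applied to $E$,
\[
cT^{-1}\nr{\psi_F}_0^2\le-\Im\ip{Q\psi_F}{\psi_F}\le T^{-1}\Re\ip{X_1\psi_{F'}}{\psi_F}+CS^{-\delta}\e_m\le C'S^{-\delta}\e_m.
\]
With the second inequalities of \eqref{coercive} and \eqref{mainterm}, we get
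\begin{equation}\label{H1gain}
T^{-1}\nr{\psi_F}_1^2\lesssim S^{-\delta}\e_m.
\end{equation}

\stepp Given any element of $\Fc$, we can find a non-increasing $F$ as in the previous step which is equal to $1$ on its support. By Lemma \ref{lem-calculus}(i), \eqref{H1gain} therefore holds for all $F\in\Fc$. Then \eqref{coercive} and \eqref{mainterm} give $\Ec(\psi_F)\lesssim S^{-\delta}\e_m$. This proves $(\mathcal P_{m+\delta})$.

\stepp After finitely many steps we reach $(\mathcal P_{2N})$, so $\nr{\psi_F}_1\lesssim TS^{-N}$. We choose $F\in\Fc$ equal to $1$ near $-c_0$ and write
\[
\ip\psi{e^{iT\sigma}\bar g}=\ip{\psi_F}{e^{iT\sigma}\bar g}+\ip\psi{\Op(1-F)(e^{iT\sigma}\bar g)}.
\]
With Lemma \ref{lem-calculus}(iv), this gives \eqref{goal}.
\end{proof}

\section{The contribution of low frequencies}\label{sec-low}

We go back to the variable $x$ and fix $r\ge1$. The parabolic resolvent is
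\[
R^{\rm p}(z)=(L-izb)^{-1}=(1-iz\Kc)^{-1}\Gamma:\ \dot H^{-1}\to\dot H^1.
\]
By the spectral theorem it is holomorphic and uniformly bounded in the sector $|\arg(-iz)|<3\pi/4$.

Let $f\in H^{-1}$ be supported in $\overline{B_r}$. For $\ell\ge2$ we set
\[
\beta_f(\ell)=\nr f_{H^{-1}}\times
\begin{cases}
1&\text{if }(f,1)\ne0,\\
\ell^{-1}&\text{if }(f,1)=0\text{ and }\alpha<1,\\
\ell^{-1}\ln\ell&\text{if }(f,1)=0\text{ and }\alpha=1.
\end{cases}
\]
Let $\chi\in C_0^\infty((-2,2),[0,1])$ be even and equal to $1$ on $[-1,1]$. For $j\in\mathbb Z$ and a small $\tau_0>0$ we set $\tau_j=2^{-j}\tau_0$ and $\chi_j(z)=\chi(\Re z/\tau_j)$. From now on, the integrals in $z$ are taken on the line $\Im z=1/t$.

\begin{proposition}\label{prop-low}
If $\tau_0$ is small enough, then for $k\in\N$, $t$ large and $f,g\in H^{-1}$ supported in $\overline{B_r}$ we have
\[
\Big|\int e^{-itz}\chi_0(z)z^k(R(z)f,g)\,dz\Big|\lesssim t^{-\kappa-k}\,\beta_f\big(t^{\frac1{2-\alpha}}\big)\,\beta_g\big(t^{\frac1{2-\alpha}}\big).
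\]
If $\alpha<1$, the same estimate holds for $R(z)-R^{\rm p}(z)$ with an additional factor $t^{-\gamma}$, where $\gamma>0$ does not depend on $r$ and $k$.
\end{proposition}

\subsection{Elliptic estimates at the diffusive scale}

We recall from \cite{LSW63,GW82} that the kernel of $\Gamma$ satisfies $\Gamma(x,y)\simeq|x-y|^{2-d}$. Let $\mathcal A_0=B_1$ and $\mathcal A_j=B_{2^j}\setminus B_{2^{j-1}}$ for $j\ge1$. We set
\[
[v]_j=2^{-jd/2}\nr v_{L^2(\mathcal A_j)},\qquad\nr v_*=\sup_j2^{j(d-2)}[v]_j.
\]
If $v$ is supported in $\mathcal A_j$, then $[\Gamma v]_i\lesssim2^{(2-d)\max(i,j)}2^{jd}[v]_j$. This follows from the Young inequality for $|i-j|\le1$, and from the pointwise bound on the kernel otherwise. Hence
\begin{equation}\label{green}
\nr{\Gamma v}_*\lesssim\sum_j2^{jd}[v]_j.
\end{equation}

\begin{lemma}\label{lem-static}
Let $f\in H^{-1}$ be supported in $\overline{B_r}$. Then $\nr{\Gamma f}_*\lesssim\nr f_{H^{-1}}$. If $(f,1)=0$, then $[\Gamma f]_j\lesssim2^{j(1-d)}\nr f_{H^{-1}}$.
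\end{lemma}

\begin{proof}
We assume that $\nr f_{H^{-1}}=1$ and set $v=\Gamma f$, which is bounded in $\dot H^1$. If $\theta\in C_0^\infty$ is equal to $1$ near $\overline{B_r}$, then $(1-\theta)v=-\Gamma[L,\theta]v$. Thus $|v|\lesssim|x|^{2-d}$ for large $|x|$, and the first claim follows.

Now let $(f,1)=0$ and $\Gamma_0=(-\Delta)^{-1}$. We have
\[
v=\Gamma_0f+\Gamma_0\divg\big((G-I_d)\nabla v\big),
\]
and $\Gamma_0f=O(|x|^{1-d})$ at infinity. We can assume that $\rho$ is irrational. Suppose that $v=O(|x|^{-s})$ with $s\in d-2+\rho\N$. By interior estimates on annuli, $(G-I_d)\nabla v=O(|x|^{-s-1-\rho})$. The kernel of $\Gamma_0\divg$ is $O(|x-y|^{1-d})$, so $v=O(|x|^{-\min(s+\rho,d-1)})$. We conclude after finitely many iterations.
\end{proof}

Let $c_1\in(0,1)$ be a small constant. We associate with a length $\ell\ge8r$ the frequency
\[
\tau=c_1\ell^{\alpha-2}.
\]
To handle the wave equation and the heat equation together, we consider
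\[
Q^\varsigma(z)=L-izb-\varsigma z^2w,\qquad|z|\le8\tau,\quad|\varsigma|\le2\ell^{2-2\alpha}.
\]
Here $z$ may have a negative imaginary part. Let $q=1_{B_{4\ell}}(izb+\varsigma z^2w)$. Then
\begin{equation}\label{qbound}
|q|\lesssim c_1\ell^{\alpha-2}\jp x^{-\alpha}1_{B_{4\ell}}.
\end{equation}
By \eqref{green} we have $\nr{\Gamma qv}_*\lesssim c_1\nr v_*$. If $c_1$ is small we can thus define
\[
v_\ell=(1-\Gamma q)^{-1}\Gamma f=\Gamma f+(1-\Gamma q)^{-1}\Gamma q\Gamma f.
\]
This function is holomorphic in $(z,\varsigma)$ and solves $Q^\varsigma(z)v_\ell=f$ in $B_{4\ell}$. By \eqref{green} and Lemma \ref{lem-static} we have $\nr{\Gamma q\Gamma f}_*\lesssim\beta_f(\ell)$. Indeed, when $(f,1)=0$ the relevant sum is $\ell^{\alpha-2}\sum_{2^j\le8\ell}2^{j(1-\alpha)}$. Therefore $[v_\ell]_j\lesssim\ell^{2-d}\beta_f(\ell)$ for $2^j\simeq\ell$.

Let $\theta\in C_0^\infty(B_1)$ be equal to $1$ on $B_{1/2}$. We set
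\[
e_\ell=\theta(\cdot/\ell)v_\ell,\qquad f_\ell=f-Q^\varsigma(z)e_\ell=-[L,\theta(\cdot/\ell)]v_\ell.
\]
Then $f_\ell$ is supported in $\ell/2\le|x|\le\ell$. On $\ell/4\le|x|\le2\ell$, the equation for $v_\ell$ rescaled by $\ell$ has uniformly smooth coefficients. So by elliptic regularity
\begin{equation}\label{fell}
|\nabla^jf_\ell|\lesssim\ell^{-d-j}\beta_f(\ell),\qquad j\in\N.
\end{equation}
In particular $\nr{f_\ell}_{\dot H^{-1}}\lesssim\ell\nr{f_\ell}_{L^2}\lesssim\ell^{1-d/2}\beta_f(\ell)$. We define $e'_\ell$ and $g_\ell$ similarly from $g$, and we set
\[
h_\ell(z,\varsigma)=(e_\ell,g)+(f_\ell,e'_\ell),\qquad\mathcal B(\ell)=\ell^{2-d}\beta_f(\ell)\beta_g(\ell).
\]
Let $\mathcal R$ be a symmetric operator such that $\mathcal RQ^\varsigma(z)e=e$ for all $e\in H_0^1(B_\ell)$. Then $\mathcal Rf=e_\ell+\mathcal Rf_\ell$, and similarly for $g$, so
\begin{equation}\label{split}
(\mathcal Rf,g)=h_\ell+(\mathcal Rf_\ell,g_\ell).
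\end{equation}
For $\Im z>0$ this applies to $R(z)$ with $\varsigma=1$, and to $R^{\rm p}(z)$ with $\varsigma=0$.

Now let $\ell\le\ell'\le2\ell$, and let $(z,\varsigma)$ be admissible for both lengths. By \eqref{qbound} and the Hardy inequality, $Q^\varsigma(z)$ is coercive on $H_0^1(B_{2\ell})$ for the norm of $\dot H^1$. We apply \eqref{split} to its inverse, with $\ell$ and with $\ell'$. By difference,
\begin{equation}\label{hdiff}
|h_{\ell'}-h_\ell|\lesssim\mathcal B(\ell).
\end{equation}
Finally, by the Schwarz lemma in $\varsigma$, the variations of $f_\ell$, $g_\ell$ and $h_{\ell'}-h_\ell$ between $\varsigma=0$ and $\varsigma=1$ satisfy \eqref{fell} and \eqref{hdiff} with an additional factor $\ell^{2\alpha-2}$.

\subsection{Comparison with the parabolic resolvent}

\begin{lemma}\label{lem-compare}
There exists $\gamma_0\in(0,1)$ such that for $\Im z>0$, $|z|\simeq\tau\le1/\ell$ and $f,g\in L^2$ supported in $\overline{B_\ell}$ we have
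\[
\big|\big((R(z)-R^{\rm p}(z))f,g\big)\big|\lesssim\frac{\tau}{\Im z}(\tau\ell)^{\gamma_0}\,\ell^2\nr f_{L^2}\nr g_{L^2}.
\]
\end{lemma}

\begin{proof}
For $0<s\le\tau$ let $R_s=(L-izb+s^2w)^{-1}$, $v=R_sf$ and $\Phi=\min(\jp{x/\ell},1/(s\ell))^{\gamma_0}$. We have $|\nabla\Phi|\le\gamma_0\Phi/|x|$ and $\Re(-iz)>0$. We take the real part of $\ip f{\Phi^2v}$ and use the Hardy inequality. For $\gamma_0$ small this gives
\[
\nr{\Phi v/|x|}_{L^2}+s\nr{\Phi v}_{L^2}\lesssim\ell\nr f_{L^2}.
\]
Since $\Phi(|x|^{-1}+s)\gtrsim s(s\ell)^{-\gamma_0}$, we obtain
\[
s\nr{R_sf}_{L^2}\lesssim(s\ell)^{\gamma_0}\ell\nr f_{L^2}.
\]
As $s\to0$, $R_sf$ is bounded in the form domain of $\Kc$ and $s^2R_sf\to0$ in $L^2$. So $R_sf$ converges weakly to $R^{\rm p}(z)f$. Hence
\[
\big((R(z)-R^{\rm p}(z))f,g\big)=(z^2+\tau^2)(wR(z)f,R_\tau g)-\int_0^\tau2s\,(wR_sf,R_sg)\,ds.
\]
We conclude with the previous estimate and \eqref{apriori}.
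\end{proof}

\subsection{Summation over the scales}

\begin{proof}[Proof of Proposition \ref{prop-low}]
Let $\ell_j$ be defined by $\tau_j=c_1\ell_j^{\alpha-2}$, so that $\ell_j\le\ell_{j+1}\le2\ell_j$. We choose $\tau_0\le\bar\tau$ such that $\ell_0\ge8r$. Let $J$ be such that $1\le t\tau_J<2$. We set $\phi_j=\chi_j-\chi_{j+1}$ for $0\le j<J$ and $\phi_J=\chi_J$. On the line $\Im z=1/t$ we have $|z|\simeq\tau_j$ on the support of $\phi_j$. By \eqref{split} and a summation by parts,
\begin{equation}\label{abel}
\chi_0\,(Rf,g)=\chi_0h_{\ell_0}+\sum_{j=1}^J\chi_j\,(h_{\ell_j}-h_{\ell_{j-1}})+\sum_{j=0}^J\phi_j\,(Rf_{\ell_j},g_{\ell_j}),
\end{equation}
with $\varsigma=1$. The same formula holds for $R^{\rm p}$ with $\varsigma=0$.

We multiply \eqref{abel} by $e^{-itz}z^k$ and integrate. The first term gives $O(t^{-\infty})\nr f_{H^{-1}}\nr g_{H^{-1}}$. Let
\[
T_j=t\tau_j,\qquad m_j=\tau_j^{1+k}\mathcal B(\ell_j),
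\]
and fix $N$ large. We show that the terms of index $j$ give $O(m_jT_j^{-N})$. For $\alpha<1$, we show that the differences with their parabolic analogues give $O(m_jT_j^{-N}\tau_j^\gamma)$. This will prove the proposition, since the sums are dominated by their last terms and
\[
\ell_J\simeq t^{\frac1{2-\alpha}},\qquad\tau_J\ell_J^{2-d}\simeq t^{-\kappa}.
\]
We set $\gamma=\gamma_0(1-\alpha)/(4-2\alpha)$, so that $(\tau_j\ell_j)^{\gamma_0}+\ell_j^{2\alpha-2}\lesssim\tau_j^{2\gamma}$.

\stepp The function $h_{\ell_j}-h_{\ell_{j-1}}$ is holomorphic for $|z|<8\tau_j$. So for the first sum, both claims follow from \eqref{hdiff}, its improved version for the variation in $\varsigma$, the Cauchy estimates and $N$ integrations by parts.

\stepp Let $I_j$ be the contribution of the $j$-th term of the second sum, and let $I_j^{\rm p}$ be its parabolic analogue. Since $R^{\rm p}$ is holomorphic and bounded in a sector, the same argument gives
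\begin{equation}\label{Ip}
|I_j^{\rm p}|\lesssim m_jT_j^{-N'}\qquad\text{for every }N'.
\end{equation}
Next, assume that $j<J$ and $\tau_j^{\alpha-1}\le T_j^K$ for some fixed $K$. The function $f_{\ell_j}$ is supported in $|x|\le\ell_j\le\tau_j^{-1/(2-\alpha)}$. By \eqref{fell} and the Cauchy estimates, after a cut-off to $\Re z\simeq\tau_j$ it satisfies $\tn{f_{\ell_j}}_p^2\lesssim\tau_j\ell_j^{2-d}\beta_f(\ell_j)^2$. The same holds for $g_{\ell_j}$. Negative frequencies reduce to positive ones by the identity $\overline{R(z)f}=R(-\bar z)\bar f$. So case (L) of Theorem \ref{th-freq} gives
\begin{equation}\label{Iw}
|I_j|\lesssim m_jT_j^{-N'}\qquad\text{for every }N'.
\end{equation}
For $\alpha=1$ this covers all $j<J$, and $|I_J|\lesssim m_J$ by \eqref{apriori}. The proof is complete in this case.

\stepp Let $\alpha<1$. By Lemma \ref{lem-compare} and the estimate on the variation of $f_\ell$ and $g_\ell$ in $\varsigma$, we have for all $j$
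\[
|I_j-I_j^{\rm p}|\lesssim m_jT_j\tau_j^{2\gamma}.
\]
If $j=J$ or $T_j^{N+1}\le\tau_j^{-\gamma}$, this is $O(m_jT_j^{-N}\tau_j^\gamma)$. Otherwise $\tau_j^{\alpha-1}\le\tau_j^{-1}\le T_j^K$, for a fixed integer $K\ge(N+1)/\gamma$. Then \eqref{Ip} and \eqref{Iw} with $N'=N+K$ give the same bound. With \eqref{Ip}, we also get $|I_j|\lesssim m_jT_j^{-N}$ for all $j$.
\end{proof}

\section{Local energy decay and asymptotic profile}\label{sec-decay}

\begin{proof}[Proof of Theorems \ref{th-decay} and \ref{th-profile}]
It is enough to consider $r\ge1$ and $t$ large. We use the transform $\hat u(z)=\int e^{izs}u(s)\,ds$, where $u$ is extended by $0$ for $s<0$. We have
\[
\hat u(z)=R(z)(f_0-izf_1),\qquad f_0=w(u_1+au_0),\quad f_1=wu_0.
\]
As in \cite[Section 5]{Roy18}, we use a cut-off in time and the Plancherel theorem to avoid a loss of derivatives. Let $\theta\in C^\infty(\R)$ be equal to $0$ for $s\le0$ and to $1$ for $s\ge1$. Then
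\[
(w\partial_s^2+b\partial_s+L)(\theta u)=\mathsf f,\qquad\nr{\mathsf f}_{L^2(\R^{1+d})}\lesssim\Ic.
\]
By finite speed of propagation, $\mathsf f$ is supported in $[0,1]\times B_{r'}$ for some $r'$, which we take large. We write $\theta u=u^{\rm lo}+u^{\rm hi}$, where
\[
u^{\rm lo}(s)=\frac1{2\pi}\int e^{-isz}\chi_0(z)R(z)\hat{\mathsf f}(z)\,dz.
\]

\stepp We first prove that for all $N$
\begin{equation}\label{high}
\nr{u^{\rm hi}}_{H^1((t-1,t)\times B_{r'})}\lesssim t^{-N}\Ic.
\end{equation}
Let $\mathsf g=\mathsf g_0+\partial_s\mathsf g_1+\divg\mathsf g_2$, where $\mathsf g_0,\mathsf g_1,\mathsf g_2$ are smooth, compactly supported in $(-1,0)\times B_{r'}$ and of norm at most $1$ in $L^2$. We have
\[
2\pi\int\big(u^{\rm hi}(t+s),\mathsf g(s)\big)\,ds=\sum_{j<0}\int e^{-itz}(\chi_j-\chi_{j+1})(z)\big(R(z)\hat{\mathsf f}(z),\hat{\mathsf g}(-z)\big)\,dz.
\]
We consider the $j$-th term and set $\tau=\tau_j\ge\tau_0$. By symmetry we only deal with $\Re z>0$. Let $p$ be given by Theorem \ref{th-freq} for the exponent $N+1$, with $p\ge N$. Let
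\[
c_j^2=\sum_{k\le p}\int_{\tau/4\le|\Re z|\le4\tau}\big\Vert\partial_z^k\hat{\mathsf f}(z)\big\Vert_{L^2}^2\,|dz|,
\]
and define $c_j'$ similarly from $(\hat{\mathsf g}_0,\hat{\mathsf g}_1,\hat{\mathsf g}_2)(-z)$. By the Plancherel theorem, $\sum c_j^2\lesssim\Ic^2$ and $\sum(c_j')^2\lesssim1$.

If $C_1$ is large, depending on $\tau_0$, then $Q(z)+C_1\tau^2w$ is coercive for the norm $\nr\cdot_{1,\tau}$ when $|z|\le8\tau$. Let $R_+(z)$ be its inverse and $\Pi(z)=C_1\tau^2wR_+(z)$. We iterate the identity $R=R_++R\Pi$ and use the symmetry of $R$ and $R_+$:
\begin{equation}\label{smooth}
(R\hat{\mathsf f},\hat{\mathsf g})=\sum_{i<2p}(R_+\Pi^i\hat{\mathsf f},\hat{\mathsf g})+(R\,\Pi^p\hat{\mathsf f},\Pi^p\hat{\mathsf g}).
\end{equation}
The operators $R_+\Pi^i$ are holomorphic in $z$ and uniformly bounded from $\nr\cdot_{-1,\tau}$ to $\nr\cdot_{1,\tau}$. After $N$ integrations by parts, the sum in \eqref{smooth} contributes $O(t^{-N}\tau^{-1}c_jc_j')$.

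In the variable $y=\tau x$, the operator $\tau^{-2}R_+^{-1}$ is uniformly elliptic and coercive, and its coefficients are bounded with all their derivatives, uniformly in $\tau\ge\tau_0$. So $\Pi$ and its derivatives in $z$ gain two derivatives in $y$, in the Sobolev spaces of order at least $-1$ weighted by any power of $\jp x$. Since $\mathsf f$ and $\mathsf g$ are supported in $B_{r'}$, after a cut-off to $\Re z\simeq\tau$ we get
\[
\tn{\Pi^p\hat{\mathsf f}}_p\lesssim\tau^{-1}c_j,\qquad\tn{\Pi^p\hat{\mathsf g}}_p\lesssim c_j'.
\]
By case (H) of Theorem \ref{th-freq}, the last term of \eqref{smooth} contributes $O(t^{-N}c_jc_j')$. We sum over $j$ with the Cauchy--Schwarz inequality, and \eqref{high} follows by duality.

\stepp For $s\in[t-1,t]$, the function $u^{\rm hi}$ solves the damped wave equation with the source $-\frac1{2\pi}\int e^{-isz}\chi_0\hat{\mathsf f}\,dz$, which is $O(t^{-\infty})\Ic$ in $L^2$. By the local energy inequality, \eqref{high} therefore implies
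\[
\nr{u^{\rm hi}(t)}_{H^1(B_r)}+\nr{\partial_su^{\rm hi}(t)}_{L^2(B_r)}=O(t^{-\infty})\Ic.
\]
Moreover $\hat u-R\hat{\mathsf f}$ is the transform of $(1-\theta)u$, so it is an entire function with values in $H^1$, locally $O(\Ic)$. We deduce that for $k\in\{0,1\}$
\begin{equation}\label{lowrep}
\partial_t^ku(t)=\frac1{2\pi}\int e^{-itz}\chi_0(z)(-iz)^kR(z)(f_0-izf_1)\,dz+O(t^{-\infty})\Ic
\end{equation}
in $H^{1-k}(B_r)$. We apply Proposition \ref{prop-low} with $g\in L^2(B_r)$ to estimate $u$ and $\partial_tu$. To estimate $\nabla u$ we apply it with $g=\divg g_1$, where $g_1\in L^2(B_r)$, so that $(g,1)=0$. This proves Theorem \ref{th-decay}.

\stepp Assume that $\alpha<1$. The inverse transform of $z\mapsto(1-izk)^{-1}$ is $k^{-1}e^{-t/k}$ on $t>0$ if $k>0$, and it is supported at $t=0$ if $k=0$. Since $\partial_z^NR^{\rm p}(z)=O(|z|^{-N})$, integrations by parts give
\[
\partial_t^k\uh(t)=\frac1{2\pi}\int e^{-itz}\chi_0(z)(-iz)^kR^{\rm p}(z)\varphi\,dz+O(t^{-\infty})\qquad\text{in }\dot H^1.
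\]
We compare with \eqref{lowrep} by writing
\[
R(f_0-izf_1)-\Mc R^{\rm p}\varphi=\Mc(R-R^{\rm p})\varphi+R(f_0-\Mc\varphi)-izRf_1.
\]
We have $(f_0-\Mc\varphi,1)=0$. So by Proposition \ref{prop-low}, the three terms improve on the estimates of Theorem \ref{th-decay} by the factors $t^{-\gamma}$, $t^{-1/(2-\alpha)}$ and $t^{-1}$, respectively. This proves Theorem \ref{th-profile}.
\end{proof}

\section{Optimality of the decay rates}\label{sec-optimal}

\begin{proof}[Proof of Theorem \ref{th-optimal}]
By Theorem \ref{th-profile} it is enough to prove the lower bounds for $\uh$. Theorems \ref{th-decay} and \ref{th-profile}, applied to a solution with $\Mc=1$, show that $\uh$ satisfies the upper bounds of Theorem \ref{th-decay}.

\stepp We fix an integer $N>\kappa+1$ and set
\[
p_N(s)=\int_0^s\frac{e^{-s'}(s')^{N-1}}{(N-1)!}\,ds'\le\min(1,s^N).
\]
For $\mu>0$ and $k\ge0$ we have $\int_0^\infty k^{-1}e^{-t/k}p_N(\mu t)\,dt=\big(\frac{\mu k}{1+\mu k}\big)^N$. Let $\mathcal G=R^{\rm p}(i\mu)=(L+\mu b)^{-1}$. Since $\mu\Kc(1+\mu\Kc)^{-1}\Gamma=\Gamma-\mathcal G=\Gamma\mu b\,\mathcal G$, we obtain for $g\in C_0^\infty$
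\begin{equation}\label{average}
\int_0^\infty(\uh(t),g)\,p_N(\mu t)\,dt=\int_{\R^d}m\,\Gamma g\,dx,\qquad m=(\mu b\,\mathcal G)^N\varphi.
\end{equation}
By the maximum principle $m\ge0$, and $m$ is supported in $\supp a$.

\stepp Let $\ell$ be large and $\mu=c_2\ell^{\alpha-2}$, with $c_2$ small. Let $\Gamma_D$ be the Dirichlet Green function of $L$ in $B_{5\ell}$. By \cite[Theorem 1.1]{GW82}, it is $O(|x-y|^{2-d})$ and it is bounded below by $c|x-y|^{2-d}$ for $x,y\in B_\ell$. By the maximum principle and the resolvent identity, the kernel of $\mathcal G$ is at least that of $\Gamma_D-\mu\Gamma_Db\,\Gamma_D$. Moreover
\[
\mu\int_{B_{5\ell}}|x-x'|^{2-d}\,b(x')\,|x'-y|^{2-d}\,dx'\lesssim c_2|x-y|^{2-d}.
\]
So for $c_2$ small we have $\mathcal G(x,y)\gtrsim\ell^{2-d}$ on $B_\ell\times B_\ell$. With \eqref{mass}, for $f\ge0$ we get
\[
\int_{B_\ell}\mu b\,\mathcal Gf\gtrsim\mu\ell^{2-d}\int_{B_\ell}b\ \int_{B_\ell}f\gtrsim\int_{B_\ell}f.
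\]
By iteration, $\int_{B_\ell}m\gtrsim1$.

\stepp We take $g=\varphi$ in \eqref{average}. By the spectral theorem, the function $h(t)=(\uh(t),\varphi)$ is non-negative, non-increasing, convex and integrable. We have $\Gamma\varphi\ge0$, and $\Gamma\varphi\gtrsim\ell^{2-d}$ on $B_\ell$. Thus
\[
\int_0^\infty h(t)\,p_N(\mu t)\,dt\gtrsim\ell^{2-d}\simeq\mu^{\kappa-1}.
\]
Since $h(t)\lesssim t^{-\kappa}$ for $t\ge2$ and $\kappa>1$, there is $\e>0$ such that, for $\mu$ small, at least half of this integral comes from $\e\le\mu t\le1/\e$. By monotonicity $h(\e/\mu)\gtrsim\mu^\kappa$. Hence $h(t)\simeq t^{-\kappa}$ for large $t$. By convexity, for a large constant $C$,
\[
-h'(t)\ge\frac{h(t)-h(Ct)}{Ct}\gtrsim t^{-\kappa-1}.
\]
This proves (i).

\stepp In the setting of (ii) we take $g=-\partial_1\varphi$, so that $(\uh,g)=(\partial_1\uh,\varphi)$. Since $\varphi$ is radial, $\Gamma g=c_d\,x_1|x|^{-d}$ for $|x|\ge\frac12$, with $c_d>0$. Hence $\Gamma g\gtrsim|x|^{1-d}$ on $\supp a$, and \eqref{average} gives
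\[
\int_0^\infty(\partial_1\uh(t),\varphi)\,p_N(\mu t)\,dt\gtrsim\ell^{1-d}\simeq\mu^{\frac{d-1}{2-\alpha}}.
\]
If $(\partial_1\uh(t),\varphi)$ were $o\big(t^{-\frac{d+1-\alpha}{2-\alpha}}\big)$, the left-hand side would be $o\big(\mu^{\frac{d-1}{2-\alpha}}\big)$ as $\mu\to0$. This contradiction proves (ii).
\end{proof}

\end{document}
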